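\documentclass[10pt]{amsart}
\usepackage{amssymb, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem*{convention}{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ncan}{\operatorname{Ncan}}
\newcommand{\sE}{\mathsf E}

\numberwithin{equation}{section}

\begin{document}

\title{Symplectic cones with quasi-homogeneous singularities}
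\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The form on a conical symplectic singularity has positive weight, and it is an open question whether positivity of the weight forces a normal cone with symplectic smooth locus to have symplectic singularities. We prove that it does when the singularities of the cone are quasi-homogeneous, a condition which makes no reference to the form and which is also necessary. The main step extends Kaledin's finiteness theorem for symplectic leaves to quasi-homogeneous singularities which need not be rational or log canonical. We also extend the Flenner--Watanabe criterion to quasi-Gorenstein cones whose non-rational locus has positive dimension.
\end{abstract}

\maketitle

\section{Introduction}

Call a normal complex variety $X$ {\em weakly symplectic} if its smooth locus carries a closed nondegenerate algebraic $2$-form $\omega$. Following Beauville \cite{Be}, one says that $X$ has {\em symplectic singularities} if in addition $\omega$ extends to a regular form on a resolution of $X$. The structure theory of these varieties, beginning with Kaledin's theorem that they have finitely many symplectic leaves \cite{Ka1}, rests on this extension property, and in examples it is usually the hardest condition to check.

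Most examples of interest in representation theory, such as normalised nilpotent orbit closures and affine quiver varieties, are cones on which $\omega$ is homogeneous. A nonzero homogeneous $2$-form which is regular on a resolution of a cone has positive weight. The converse question goes back, as far as we know, to Namikawa \cite{Na2}.

\begin{question}\label{main question}
Let $X=\Spec R$ be weakly symplectic, where $R=\bigoplus_{i\geq 0}R_i$ and $R_0=\C$, and suppose that $\omega$ is homogeneous of positive weight. Does $X$ have symplectic singularities?
\end{question}

General theorems give a positive answer in three situations. The first is when $X$ has rational singularities away from its vertex, by the criterion of Flenner and Watanabe \cite{F1,Wa}. The second is when the singular locus has codimension at least four, by Flenner's extension theorem \cite{F2}. The third is when $X$ is log canonical, since $\omega$ is exact and $1$-forms then extend by a theorem of Graf and Kov\'acs \cite{GK}. Each of these assumes from the outset that the singularities in codimension two are log canonical.

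\vspace{.7em}

Here we answer the question under a hypothesis of a different kind, which places no bound on the discrepancies or on the dimension of the singular locus. We say that $X$ is {\em quasi-homogeneous at $x$} if the $\C$-algebra $\hat{\cO}_{X,x}$ is the completion of a positively graded algebra (Definition \ref{def:qh}). No compatibility of this grading with $\omega$, or with the grading of $R$, is required.

\begin{theorem}[Theorem \ref{main}]\label{intro main}
Let $X=\Spec R$ be weakly symplectic, where $R=\bigoplus_{i\geq0}R_i$, and suppose that $\omega$ is homogeneous of positive weight. The following are equivalent.
\begin{enumerate}
\item $X$ has symplectic singularities.
\item $X$ is quasi-homogeneous at every point.
\item $X$ is quasi-homogeneous at every point at which it is not canonical.
\end{enumerate}
\end{theorem}

\noindent
The implication $(1)\Rightarrow(2)$ is not ours. It follows from Kaledin's conjecture that symplectic singularities are formally conical, proved in \cite{XZG} after work of Namikawa and Odaka \cite{NO}. What we prove is $(3)\Rightarrow(1)$. As a consequence, a projective contact variety with ample contact line bundle and quasi-homogeneous singularities automatically has canonical singularities (Corollary \ref{contact}).

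The proof has a local part and a global part. The local part is a version of Kaledin's finiteness theorem without the extension property.

\begin{theorem}[Corollary \ref{finite leaves}]\label{intro leaves}
A weakly symplectic variety which is quasi-homogeneous at every point has finitely many symplectic leaves.
\end{theorem}

\noindent
The global part does not involve a symplectic form. When $\Sigma$ is the vertex of a cone, it reduces to the Flenner--Watanabe criterion for quasi-Gorenstein rings.

\begin{theorem}[Theorem \ref{weights}]\label{intro weights}
Let $X=\Spec R$ be a normal variety, where $R=\bigoplus_{i\geq0}R_i$, and suppose that $X^\reg$ has a nowhere vanishing top-degree form of weight $w$. Let $\Sigma$ be an irreducible component of the non-canonical locus of $X$. Then every nonzero homogeneous top-degree form which is regular on a resolution of $\Sigma$ has weight at least $w$.
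\end{theorem}

We stress that we do {\em not} answer Question \ref{main question} unconditionally. Our results show that in a counterexample, each component of the non-canonical locus would have to contain a point at which $X$ is not quasi-homogeneous. In Section \ref{sec:examples} we explain how this remaining case is related to the Lipman--Zariski problem, and show that the answer is negative in every positive characteristic.

Two ideas come from earlier work. Proposition \ref{free summand} strengthens Hochster's theorem on the Lipman--Zariski problem for graded rings \cite{Ho}, and the use of the Euler field and of traces of forms in that problem is, to our recollection, due to Hochster and Platte \cite{Pl}. The framework of holonomic Poisson varieties, and the passage to normalisations of their Poisson subvarieties, are Kaledin's \cite{Ka1,Ka2}.

\begin{convention}
Except in Example \ref{char p}, we work over $\C$, and points are closed points. Varieties are reduced, and normal varieties are irreducible. A grading of $R$ is identified with the action of $\Gm$ on $\Spec R$ for which $t^*f=t^if$ when $f\in R_i$. A form or cohomology class $\alpha$ has {\em weight} $i$ if $t^*\alpha=t^i\alpha$.
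\end{convention}

\section{Poisson varieties and vector fields}

This section collects standard material, mostly from \cite{Ka1}.

\subsection{Invariant Subvarieties}
Let $X$ be a variety and let $\Theta_X$ be the sheaf of derivations of $\cO_X$, whose sections we call vector fields. If $X$ is normal, then sections of $\Theta_X$ are the same as vector fields on $X^\reg$, and sections of its dual are the same as $1$-forms on $X^\reg$. For $x\in X$ we write
\[
V_x=\{v(x): v\in\Theta_{X,x}\}\subseteq T_xX,
\]
where $T_xX$ is the Zariski tangent space. The formation of $\Theta_X$ commutes with analytification and with completion. In particular $\dim V_x$ depends only on the analytic germ $(X,x)$.

A closed subvariety $Z\subseteq X$ is {\em invariant} if its ideal sheaf is stable under $\Theta_X$. This is equivalent to asking that the local analytic flows of all vector fields preserve $Z$. The irreducible components of an invariant subvariety are invariant. Any closed subvariety defined by a property of analytic germs, such as the singular locus, is invariant.

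Suppose that $X$ is normal and that $\Omega$ is a nowhere vanishing top-degree form on $X^\reg$. If $\rho\colon\tilde X\to X$ is a resolution, then
\begin{equation}\label{def J}
\rho_*\omega_{\tilde X}=J\cdot\Omega
\end{equation}
for an ideal $J\subseteq\cO_X$. Its zero set is the locus $\Ncan(X)$ where $X$ is not canonical. This is an invariant subvariety of codimension at least two.

If $X$ is weakly symplectic of dimension $2n$ we take $\Omega=\omega^n$. Canonical singularities are rational \cite{El}, and a weakly symplectic variety with rational Gorenstein singularities has symplectic singularities \cite[Theorem 6]{Na1}. This gives the following criterion.

\begin{theorem}[\cite{El,Na1}]\label{criterion}
A weakly symplectic variety $X$ has symplectic singularities if and only if $\Ncan(X)$ is empty.
\end{theorem}

\subsection{Holonomic Poisson Varieties}
By normality, the Poisson bracket on the smooth locus of a weakly symplectic variety extends to the whole variety. Now let $X$ be any Poisson variety. We write $\xi_f=\{f,-\}$ for the Hamiltonian vector field of a local function $f$, and $H_x\subseteq V_x$ for the span of the values at $x$ of these fields. Thus $\dim H_x$ is the rank of the skew form on $T_x^*X$ given by the bracket.

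A closed subvariety is {\em Poisson} if its ideal is stable under all $\xi_f$. Invariant subvarieties are therefore Poisson. The space $H_x$ is unchanged if $X$ is replaced by a Poisson subvariety through $x$. The closed sets
\[
D_k(X)=\{x\in X:\dim H_x\leq k\}
\]
are preserved by Hamiltonian flows, so their irreducible components are Poisson.

\begin{definition}[\cite{Ka1}]
A Poisson variety is {\em holonomic} if the bracket is generically nondegenerate on each irreducible closed Poisson subvariety.
\end{definition}

We will use Kaledin's theorem \cite{Ka2} that the bracket on an irreducible Poisson variety extends to its normalisation.

\begin{lemma}\label{holonomic basics}
Let $X$ be a Poisson variety.
\begin{enumerate}
\item If $\dim D_k(X)\leq k$ for all $k\geq0$, then $X$ is holonomic.
\item If $X$ is holonomic, then the bracket is nondegenerate on $X^\reg$, and $X$ has finitely many symplectic leaves.
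\item If $X$ is irreducible and holonomic, then so is its normalisation $X^\nu$.
\end{enumerate}
\end{lemma}
\begin{proof}
An irreducible Poisson subvariety on which the generic rank is $k$ lies in $D_k(X)$ and has dimension at least $k$. This gives (1).

For (2), note that irreducible Poisson subvarieties of $X$ have even dimension. On a connected component of $X^\reg$ the degeneracy locus is the zero set of the top exterior power of the Poisson bivector, so it is empty or a divisor. In the second case the closure of one of its components would be a Poisson subvariety of odd dimension. So $X^\reg$ is symplectic. The singular locus is again holonomic, and we conclude by induction on the dimension.

For (3), let $Z\subseteq X^\nu$ be an irreducible closed Poisson subvariety. Its image $Z'\subseteq X$ is a closed Poisson subvariety. The map $Z\to Z'$ is Poisson, finite and surjective, hence generically \'etale. Since the bracket is generically nondegenerate on $Z'$, the same holds on $Z$.
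\end{proof}

\section{Quasi-homogeneous singularities}

\subsection{Forms and Derivations of Weight Zero}
In this subsection $A=\bigoplus_{i\geq0}A_i$ is a finitely generated normal domain with $A_0=\C$, and $Y=\Spec A$. The modules $\Der(A)$ and $\Der(A)^*=H^0(Y^\reg,\Omega^1)$ are finitely generated and graded. We write $E$ for the Euler derivation, which acts on $A_i$ as multiplication by $i$.

\begin{lemma}\label{weight zero}
If $\theta\in\Der(A)^*$ has weight $0$ and $\delta\in\Der(A)$ has degree $0$, then $\theta(\delta)=0$.
\end{lemma}
\begin{proof}
We may assume that $d=\dim A\geq1$. Choose a homogeneous system of parameters $f_1,\ldots,f_d$, all of the same degree $m>0$. It defines a finite surjective map $p\colon Y\to\A^d$. Let $\Tr$ be the trace of the corresponding extension of function fields, and write
\[
\theta=\sum_i a_i\,df_i,
\]
where the $a_i$ are rational functions of weight $-m$.

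The trace of a $1$-form which is regular on $Y^\reg$ is regular on $\A^d$. Indeed, outside a subset of $\A^d$ of codimension two, $p$ is given in local analytic coordinates by $(z_1,z_2,\ldots,z_d)\mapsto(z_1^e,z_2,\ldots,z_d)$. The assertion is immediate for such maps, and forms on $\A^d$ extend across subsets of codimension two. Applying this to $g\theta$, we find that
\[
\Tr(ga_i)\in\C[f_1,\ldots,f_d]\qquad\text{for all } g\in A.
\]
If $g\in A_j$, this polynomial has weight $j-m$.

Taking $g=1$ gives $\Tr(a_i)=0$. The function $\theta(E)=m\sum_i a_if_i$ lies in $A_0=\C$ and has trace zero, so $\theta(E)=0$.

Next take $g\in A_m$. Then $c_i=\Tr(ga_i)$ is a constant, and
\[
m\sum_i c_if_i=\Tr\big(g\,\theta(E)\big)=0.
\]
Hence every $c_i$ is zero. Since $\delta(f_i)\in A_m$, we obtain
\[
\Tr\big(\theta(\delta)\big)=\sum_i\Tr\big(\delta(f_i)\,a_i\big)=0.
\]
As $\theta(\delta)$ is a constant, it vanishes.
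\end{proof}

\begin{lemma}\label{cartan}
If $\theta\in\Der(A)^*$ has weight $e$ and $\delta\in\Der(A)$ has degree $-e$, then
\[
e\,\theta(\delta)=\delta\big(\theta(E)\big).
\]
\end{lemma}
\begin{proof}
On $Y^\reg$, Cartan's formula reads $e\theta=d(\theta(E))+\iota_Ed\theta$. Evaluating on $\delta$ gives
\[
e\,\theta(\delta)=\delta\big(\theta(E)\big)-(\iota_\delta d\theta)(E).
\]
The $1$-form $\iota_\delta d\theta$ has weight $0$, so the last term vanishes by Lemma \ref{weight zero}.
\end{proof}

\subsection{Free Summands of the Tangent Sheaf}

\begin{definition}\label{def:qh}
A variety $X$ is {\em quasi-homogeneous at $x$} if there is a finitely generated algebra $A=\bigoplus_{i\geq0}A_i$ with $A_0=\C$ and an isomorphism of $\C$-algebras
\[
\hat{\cO}_{X,x}\cong\hat A=\prod_{i\geq0}A_i.
\]
\end{definition}

If $X$ is normal then so is $\hat A$, and hence $A$ is a normal domain. The isomorphism identifies the modules of continuous derivations of the two complete rings, and their duals:
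\begin{equation}\label{completions}
\Theta_{X,x}\otimes\hat{\cO}_{X,x}\cong\prod_e\Der(A)_e,\qquad
\Theta_{X,x}^*\otimes\hat{\cO}_{X,x}\cong\prod_e\big(\Der(A)^*\big)_e .
\end{equation}
In both products the degrees which occur are bounded below.

\begin{prop}\label{free summand}
Let $X$ be normal and quasi-homogeneous at $x$. If $\delta\in\Theta_{X,x}$ and $\theta\in\Theta_{X,x}^*$ are such that $\theta(\delta)$ is a unit, then $\delta(x)\neq0$ in $T_xX$.
\end{prop}
\begin{proof}
Suppose that $\delta(x)=0$. Using \eqref{completions}, expand $\delta=\sum\delta_e$ and $\theta=\sum\theta_e$ into homogeneous components. The derivation $\delta$ takes values in the maximal ideal of $\hat A$. If $f\in A_e$, then the constant term of $\delta(f)$ is $\delta_{-e}(f)$, so $\delta_{-e}(A_e)=0$ for every $e$.

The constant term of $\theta(\delta)$ is the finite sum $\sum_e\theta_e(\delta_{-e})$. The summand with $e=0$ vanishes by Lemma \ref{weight zero}. For $e\neq0$, Lemma \ref{cartan} gives
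\[
e\,\theta_e(\delta_{-e})=\delta_{-e}\big(\theta_e(E)\big)=0,
\]
because $\theta_e(E)\in A_e$. Thus $\theta(\delta)$ is not a unit.
\end{proof}

\subsection{Finiteness of Leaves}
We use quasi-homogeneity twice. The first use compares Hamiltonian vector fields with arbitrary ones.

\begin{lemma}\label{H equals V}
If $X$ is weakly symplectic and quasi-homogeneous at $x$, then $H_x=V_x$.
\end{lemma}
\begin{proof}
Let $f\in\cO_{X,x}$ satisfy $\xi_f(x)=0$, and let $v\in\Theta_{X,x}$. By normality the contraction $\iota_v\omega$ defines an element of $\Theta_{X,x}^*$, and
\[
(\iota_v\omega)(\xi_f)=\pm v(f).
\]
By Proposition \ref{free summand} this function vanishes at $x$. Therefore the kernel of the map $T_x^*X\to T_xX$ which sends $df$ to $\xi_f(x)$ annihilates $V_x$. Its image $H_x$ thus has dimension at least $\dim V_x$, and it is contained in $V_x$.
\end{proof}

The second use shows that vector fields are generically transitive on invariant subvarieties.

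\begin{lemma}\label{transitive}
Let $W\subseteq X$ be an irreducible invariant subvariety, and suppose that $X$ is quasi-homogeneous at every point of $W$. Then $V_x=T_xW$ for general $x\in W$.
\end{lemma}
\begin{proof}
We have $V_x\subseteq T_xW$ for $x\in W$. Take $x$ in the dense open subset of $W^\reg$ on which $\dim V_x$ takes its maximal value $j$. Choose $v_1,\ldots,v_j\in\Theta_{X,x}$ whose values at $x$ form a basis of $V_x$. Near $x$ their restrictions to $W$ span a subbundle of $\Theta_W$. By maximality of $j$, this subbundle contains the restriction of every element of $\Theta_{X,x}$.

By \eqref{completions}, the Euler derivation $E$ of $\hat{\cO}_{X,x}$ is an $\hat{\cO}_{X,x}$-linear combination of elements of $\Theta_{X,x}$. It therefore induces a derivation of $\hat{\cO}_{W,x}$ of the form $\sum_i b_iv_i$. Let $\fm$ be the maximal ideal of $\hat{\cO}_{W,x}$. Since $E$ vanishes at $x$, each $b_i$ lies in $\fm$.

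Let $f\in\fm$ be such that $df$ annihilates $V_x$. Then $v_i(f)\in\fm$, and so $E(f)\in\fm^2$. But $E$ acts with positive eigenvalues on $T_x^*X$, hence invertibly on its quotient $\fm/\fm^2$. Thus $f\in\fm^2$, which proves that $V_x=T_xW$.
\end{proof}

\begin{theorem}\label{holonomic}
Let $X$ be weakly symplectic and let $Z\subseteq X$ be an invariant subvariety. If $X$ is quasi-homogeneous at every point of $Z$, then $Z$ is holonomic.
\end{theorem}
\begin{proof}
By Lemma \ref{H equals V},
\[
D_k(Z)=\{x\in Z:\dim V_x\leq k\},
\]
where $V_x$ is computed in $X$. The right-hand side is preserved by the flows of all vector fields on $X$, so each irreducible component $W$ of $D_k(Z)$ is invariant. For general $x\in W$, Lemma \ref{transitive} gives $\dim W=\dim V_x\leq k$. Now apply Lemma \ref{holonomic basics}(1).
\end{proof}

Taking $Z=X$ and using Lemma \ref{holonomic basics}(2), we obtain Theorem \ref{intro leaves}.

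\begin{cor}\label{finite leaves}
A weakly symplectic variety which is quasi-homogeneous at every point is holonomic and has finitely many symplectic leaves.
\end{cor}

\section{Volume forms on the non-canonical locus}

Throughout this section $R=\bigoplus_{i\geq0}R_i$ is a finitely generated normal domain of dimension $d$, with no condition on $R_0$. We put $X=\Spec R$ and fix a $\Gm$-equivariant resolution $\rho\colon\tilde X\to X$.

\subsection{Weights in the Cohomology of a Resolution}

\begin{lemma}\label{nonnegative}
For every $i$, the weights of $\Gm$ on $H^i(\tilde X,\cO_{\tilde X})$ are nonnegative.
\end{lemma}
\begin{proof}
As the grading is nonnegative, the action on $X$ extends to a morphism $\A^1\times X\to X$. The closure of the graph of the action $\Gm\times\tilde X\to\tilde X$ lies in $(\A^1\times\tilde X)\times_X\tilde X$, so it is proper over $\A^1\times\tilde X$. Resolving it, we obtain a smooth variety $\Gamma$ with morphisms
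\[
\A^1\times\tilde X\xleftarrow{\ b\ }\Gamma\xrightarrow{\ a\ }\tilde X.
\]
Here $b$ is proper and is an isomorphism over $\Gm\times\tilde X$, and over this open set $a$ is the action.

Since $\A^1\times\tilde X$ is smooth, $Rb_*\cO_\Gamma=\cO$, and so $H^i(\Gamma,\cO)=\C[t]\otimes H^i(\tilde X,\cO)$. The coaction
\[
H^i(\tilde X,\cO)\longrightarrow\C[t,t^{-1}]\otimes H^i(\tilde X,\cO)
\]
factors through $a^*$. Hence it involves no negative powers of $t$.
\end{proof}

\subsection{Duality}
Choose a graded polynomial ring $S=\C[s_1,\ldots,s_N]$ with a graded surjection onto $R$, and give $\omega_S=S\,ds_1\wedge\cdots\wedge ds_N$ its natural grading. For a bounded complex $M$ of $S$-modules with finitely generated cohomology, put
\[
\sE^i(M)=\operatorname{Ext}_S^{N-d+i}(M,\omega_S).
\]
Let $V$ be a smooth variety of dimension $d-c$ which is proper over $X$, and let $\mathcal F$ be a vector bundle on $V$. Grothendieck duality \cite{Ha} gives
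\begin{equation}\label{duality}
\sE^i\big(R\Gamma(V,\mathcal F)\big)\cong H^{i-c}(V,\mathcal F^*\otimes\omega_V).
\end{equation}
This isomorphism is natural, so it preserves weights whenever $V$ and $\mathcal F$ are $\Gm$-equivariant.

The Grauert--Riemenschneider theorem \cite{GR} says that $H^i(\tilde X,\omega_{\tilde X})=0$ for $i>0$. Writing $K=H^0(\tilde X,\omega_{\tilde X})$, we deduce from \eqref{duality} that
\begin{equation}\label{two cases}
\sE^i(K)\cong H^i(\tilde X,\cO_{\tilde X})\ \text{ for all } i,\qquad
\sE^i\big(R\Gamma(\tilde X,\cO_{\tilde X})\big)=0\ \text{ for } i>0.
\end{equation}

Let $\Sigma\subseteq X$ be an irreducible closed subvariety of codimension $c$, with prime ideal $\fp$. Then $\sE^c(R/\fp)$ is the canonical module of $\Sigma$. It is torsion-free of rank one over $R/\fp$, and we regard its elements as rational top-degree forms on $\Sigma$. Suppose that $V$ is smooth and irreducible and that $V\to\Sigma$ is proper, surjective and generically finite. The map $R/\fp\to R\Gamma(V,\cO_V)$ then induces
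\[
\tau_V\colon H^0(V,\omega_V)\longrightarrow\sE^c(R/\fp),
\]
which is the usual trace of forms at the generic point of $\Sigma$. Taking for $V$ a resolution $\tilde\Sigma$ of $\Sigma$, we identify $H^0(\tilde\Sigma,\omega_{\tilde\Sigma})$ with a submodule of $\sE^c(R/\fp)$.

\begin{lemma}\label{dies}
If $c>0$, the natural map $\sE^c(R/\fp)\to\sE^c(R)$ vanishes on $H^0(\tilde\Sigma,\omega_{\tilde\Sigma})$.
\end{lemma}
\begin{proof}
Choose a closed point in the fibre of $\tilde X\times_X\tilde\Sigma\to\tilde\Sigma$ over the generic point, and let $V$ be a resolution of its closure. Then $V$ maps to $\tilde X$, and it is proper and generically finite over $\tilde\Sigma$, of degree $m$ say. If $\sigma\in H^0(\tilde\Sigma,\omega_{\tilde\Sigma})$ and $\sigma_V$ is its pull-back to $V$, then $\tau_V(\sigma_V)=m\sigma$.

The two composites
\[
R\to R/\fp\to R\Gamma(V,\cO_V)\qquad\text{and}\qquad R\to R\Gamma(\tilde X,\cO_{\tilde X})\to R\Gamma(V,\cO_V)
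\]
agree. Applying $\sE^c$, we see that the composite of $\tau_V$ with $\sE^c(R/\fp)\to\sE^c(R)$ factors through $\sE^c(R\Gamma(\tilde X,\cO_{\tilde X}))$. This group is zero by \eqref{two cases}.
\end{proof}

\subsection{The Weight Inequality}

\begin{theorem}\label{weights}
Suppose that $X^\reg$ has a nowhere vanishing $d$-form $\Omega$ of weight $w$. Let $\Sigma$ be an irreducible component of $\Ncan(X)$, and let $\tilde\Sigma$ be an equivariant resolution of $\Sigma$. Then every weight of $\Gm$ on $H^0(\tilde\Sigma,\omega_{\tilde\Sigma})$ is at least $w$.
\end{theorem}
\begin{proof}
Let $J\subseteq R$ be the homogeneous ideal defined by \eqref{def J}, so that $K=J\Omega$. The ideal $\fp$ of $\Sigma$ is a minimal prime of $J$, and in particular it is homogeneous. Let $c\geq2$ be its height. Let $\sigma\in H^0(\tilde\Sigma,\omega_{\tilde\Sigma})$ be nonzero and homogeneous, and let $\bar\sigma$ be its image under $\sE^c(R/\fp)\to\sE^c(R/J)$.

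We first check that $\bar\sigma\neq0$. Localise $S$ at the preimage of $\fp$. This gives a regular local ring of dimension $N-d+c$, over which $R/J$ and $R/\fp$ become modules of finite length. The functor $\operatorname{Ext}^{N-d+c}(-,\omega_S)$ is exact on such modules. Hence $\sE^c(R/\fp)\to\sE^c(R/J)$ becomes injective after localisation, while $\sigma$ remains nonzero.

Now consider the exact sequence of graded modules
\[
\sE^{c-1}(J)\longrightarrow\sE^c(R/J)\longrightarrow\sE^c(R).
\]
By Lemma \ref{dies}, $\bar\sigma$ maps to zero in $\sE^c(R)$. So the weight of $\sigma$ occurs in $\sE^{c-1}(J)$.

Multiplication by $\Omega$ is an isomorphism $J\to K$ which raises weights by $w$. Together with \eqref{two cases}, it induces an isomorphism
\[
H^{c-1}(\tilde X,\cO_{\tilde X})\cong\sE^{c-1}(K)\longrightarrow\sE^{c-1}(J),
\]
which also raises weights by $w$. By Lemma \ref{nonnegative}, every weight of $\sE^{c-1}(J)$ is at least $w$.
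\end{proof}

Note that $R$ is not assumed to be Cohen--Macaulay, and that $X$ need not be log canonical at the generic point of $\Sigma$.

\begin{cor}
In the situation of Theorem \ref{weights}, suppose that $R_0=\C$ and that $R$ is generated in degrees at most $m$, where $m\geq1$. Then every irreducible component of $\Ncan(X)$ has dimension at least $w/m$.
\end{cor}
\begin{proof}
Let $e=\dim\Sigma$. Some $e$ of the homogeneous generators restrict to algebraically independent functions $f_1,\ldots,f_e$ on $\Sigma$. The form $df_1\wedge\cdots\wedge df_e$ is nonzero and regular on $\tilde\Sigma$, and its weight is at most $em$.
\end{proof}

\section{Cones of positive weight}

\subsection{Proof of the Main Theorem}
For brevity, call $X=\Spec R$ a {\em cone of weight $l$} if it is weakly symplectic, $R=\bigoplus_{i\geq0}R_i$, and $\omega$ has weight $l$. The last condition says that the bracket has degree $-l$.

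Quasi-homogeneity need not pass to subvarieties in any evident way, so the induction is carried out using holonomicity instead.

\begin{prop}\label{no component}
If $X$ is a cone of weight $l>0$, then no irreducible component of $\Ncan(X)$ is holonomic.
\end{prop}
\begin{proof}
We argue by induction on $\dim X=2n$, the case $n=0$ being empty. Suppose that $\Sigma$ is a holonomic component of $\Ncan(X)$, of dimension $2r<2n$.

By Lemma \ref{holonomic basics}, the normalisation $\Sigma^\nu$ is holonomic and weakly symplectic. Let $\omega'$ be its symplectic form. The subvariety $\Sigma$ is $\Gm$-stable, and the dominant morphism $\A^1\times\Sigma^\nu\to\Sigma$ given by the action lifts to $\Sigma^\nu$ because its source is normal. So $\C[\Sigma^\nu]$ is nonnegatively graded. Its bracket has degree $-l$, as one sees in the function field. Thus $\Sigma^\nu$ is a cone of weight $l$.

Every irreducible component of $\Ncan(\Sigma^\nu)$ is a Poisson subvariety of a holonomic variety, and so is holonomic. By induction there are no such components, that is, $\Ncan(\Sigma^\nu)$ is empty. Hence $(\omega')^r$ is regular on a resolution of $\Sigma$. This form is nonzero and has weight $rl$. (When $r=0$ it is the constant $1$.)

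Theorem \ref{weights}, applied with $\Omega=\omega^n$, now gives $rl\geq nl$. This is impossible since $l>0$ and $r<n$.
\end{proof}

\begin{theorem}\label{main}
Let $X$ be a cone of weight $l>0$. Then every irreducible component of $\Ncan(X)$ contains a point at which $X$ is not quasi-homogeneous. Moreover, the three conditions of Theorem \ref{intro main} are equivalent.
\end{theorem}
\begin{proof}
A component $\Sigma$ of $\Ncan(X)$ is invariant. If $X$ were quasi-homogeneous at every point of $\Sigma$, then $\Sigma$ would be holonomic by Theorem \ref{holonomic}, contrary to Proposition \ref{no component}. This proves the first assertion.

Condition (3) therefore forces $\Ncan(X)$ to be empty, which gives (1) by Theorem \ref{criterion}. By \cite[Theorem 6.2]{XZG}, every symplectic singularity is formally isomorphic to a conical symplectic singularity, so (1) implies (2). Finally (2) trivially implies (3).
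\end{proof}

\subsection{Contact Varieties}
The definition of a singular contact variety in \cite{Sm} includes the requirement that the singularities be rational. When the contact line bundle is ample and the singularities are quasi-homogeneous, this requirement is redundant.

\begin{cor}\label{contact}
Let $P$ be a normal projective variety of dimension $2n-1$, let $L$ be an ample line bundle on $P$, and let $\theta\in H^0(P^\reg,\Omega^1\otimes L)$ be such that $\theta\wedge(d\theta)^{n-1}$ vanishes nowhere. If $P$ is quasi-homogeneous at every point, then $P$ has canonical singularities and is rationally connected.
\end{cor}
\begin{proof}
The variety $X=\Spec\bigoplus_{k\geq0}H^0(P,L^k)$ is normal, and the complement of its vertex is the $\Gm$-bundle over $P$ associated to $L^{-1}$. The form $\theta$ defines a $1$-form of weight $1$ on the smooth locus of this bundle, whose differential is symplectic. If the vertex is a smooth point, this differential extends across it as a symplectic form, since the vertex has codimension at least two. So $X$ is a cone of weight $1$.

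The cone $X$ is quasi-homogeneous at its vertex. At any other point its completed local ring has the form $\hat{\cO}_{P,p}[[u]]$, so it is quasi-homogeneous there too. By Theorem \ref{main}, $X$ is canonical, and hence so is $P$.

The form $\theta\wedge(d\theta)^{n-1}$ shows that $-K_P=nL$ is ample. Fano varieties with klt singularities are rationally connected by \cite{Zh}.
\end{proof}

\section{Examples and the remaining case}\label{sec:examples}

\begin{example}
For $m\geq3$ let $Y_m\subset\A^3$ be the surface $x^m+y^m+z^m=0$ with its standard grading. It is weakly symplectic, with a form of weight $3-m$. It is quasi-homogeneous at every point and is not canonical. So Theorem \ref{intro main} fails for forms of weight $0$ and for forms of negative weight. Reversing the grading of $Y_4$ gives a form of weight $1$, which shows that the grading of $R$ must be nonnegative.

On $Y_3\times\A^k$ with its standard grading the volume form has weight $k$, and the non-canonical locus is $\{0\}\times\A^k$. So Theorem \ref{weights} is sharp. For $k$ even and positive this variety is weakly symplectic and its volume form has positive weight. Thus in Theorem \ref{intro main} it is not enough to assume that the top power of $\omega$ is homogeneous of positive weight.
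\end{example}

\begin{example}\label{char p}
Question \ref{main question} has a negative answer over an algebraically closed field of any characteristic $p>0$. Choose $m\geq4$ prime to $p$ and let $Y$ be the surface
\[
z^p=x^m+y^m,\qquad \deg x=\deg y=p,\quad\deg z=m.
\]
It is singular only at the origin, so it is normal. Since $x^{m-1},y^{m-1}$ is a regular sequence on $Y$, the sheaf $\Theta_Y$ is free, with basis $\partial_z$ and $y^{m-1}\partial_x-x^{m-1}\partial_y$. Hence
\[
X=\Spec\operatorname{Sym}\Theta_Y\cong Y\times\A^2
\]
is normal, with smooth locus $T^*Y^\reg$, and is quasi-homogeneous at every point.

Fix $l>m$ and give the two basis elements the weights $l-m$ and $l+(m-2)p$. Then $X$ is positively graded and its symplectic form has weight $l$. On the other hand, the generator of the canonical module of $Y$ has weight $2p+m-pm\leq0$, so it has a pole along the divisor extracted by the weighted blow-up of the origin. Therefore neither $Y$ nor $X$ is canonical. Proposition \ref{free summand} fails here, since the second basis element vanishes at the origin.
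\end{example}

\begin{remark}
The same construction indicates what it would take to remove quasi-homogeneity from Theorem \ref{intro main} in the generality in which it is stated, where $R_0$ is arbitrary. Let $Y$ be a normal complex affine variety of dimension $d$ with free tangent sheaf. Then $\Spec\operatorname{Sym}\Theta_Y\cong Y\times\A^d$ is a cone of weight $1$ with $R_0=\C[Y]$. If it has symplectic singularities then $Y$ is canonical, and a klt variety with locally free tangent sheaf is smooth \cite[Theorem 6.1]{GKKP}. So the unconditional statement for arbitrary $R_0$ would imply a positive answer to the Lipman--Zariski problem in every dimension.

This construction does not produce cones with $R_0=\C$ unless $Y$ is itself graded. For such cones Question \ref{main question} remains open, and by Theorem \ref{main} it is equivalent to asking whether they are quasi-homogeneous away from the vertex.
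\end{remark}

\end{document}
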